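\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\wt}{\widetilde}
\newcommand{\unl}{\underline}

\begin{document}

\title[A short proof of the duality of Lusztig and RTT forms]
{A short proof of the duality of Lusztig and RTT integral forms of $U_v(L\ssl_n)$}
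\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Tsymbaliuk's theorem that the Lusztig and RTT forms of
the two halves of $U_v(L\ssl_n)$ are dual under the new Drinfeld pairing. Products of
RTT root vectors are paired with explicit monomials in divided powers, and the resulting
matrices are triangular with units on the diagonal.
\end{abstract}
\maketitle


\section{Introduction}

\subsection{Summary}
\

Each half of the quantum loop algebra $U_v(L\ssl_n)$ has two natural forms over
$\BC[v,v^{-1}]$. The Lusztig form is generated by divided powers, and the RTT form by
rescaled root vectors. Their duality under the new Drinfeld pairing was anticipated
in~\cite{ft} and proved in~\cite[Theorem 4.1]{t2}. That proof rests on three theorems
of~\cite{t1}: the isomorphism with the Feigin--Odesskii shuffle algebra, the description
of the Lusztig form inside that algebra by specialization maps, and a family of PBWD
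bases of the RTT form. The last remark of~\cite{t2} adds the opposite dualities, using
dual bases which come from the quantum toroidal algebra~\cite{n}.

The proof in this note needs none of these results. Its inputs are the defining
relations, the defining properties of the pairing, and the fact that ordered monomials
span the enveloping algebra of a Lie algebra. A shift of the loop degrees moves the
problem into the subalgebra generated by the $e_{i,r}$ with $r\geq 0$, whose graded
pieces are finite-dimensional. In each piece we exhibit a basis of monomials in divided
powers, and equally many products of RTT generators, whose pairing matrix is invertible
over $\BC[v,v^{-1}]$. The opposite dualities follow from the same matrix.

\subsection{Outline of the paper}
\

$\bullet$
Section~\ref{sec algebra} fixes the definitions of the algebra, the integral forms and
the pairing. The only computation there, Lemma~\ref{moving}, shows that the RTT form is
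stable under the shift, which is also a consequence of~\cite{t1}.

$\bullet$
Section~\ref{sec shuffle} records the values of the pairing in an algebra $\CF$ of formal
series. This is the loop shuffle algebra of~\cite{nt} written with generating functions;
its finite type prototype is due to Green and Rosso~\cite{gre,r}. For us it is only
bookkeeping, as we need to know neither the kernel nor the image of the map to $\CF$.
Formula~\eqref{words} appears in~\cite{e}, and the two formulas of Lemma~\ref{images}
have counterparts in~\cite{t1,t2}. We derive all three directly.

$\bullet$
Section~\ref{sec main} proves the duality, Theorem~\ref{main}. The use of
lexicographically extremal words goes back to~\cite{lr,le} and, for loop algebras,
to~\cite{nt,kkmt}. Applying maximal powers of skew derivations one after another is the
idea behind string parametrizations~\cite{bz}, and triangular monomial bases in finite
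type go back to~\cite{lu}. The comparison with the classical limit follows~\cite{e}.
What makes the argument short is to keep only nonnegative modes and to order them by
color first. The extremal words of the RTT generators are then visible at once, and no
divided powers of non-simple root vectors are needed.


\section{Quantum loop algebra $U_v(L\ssl_n)$ and its integral forms}\label{sec algebra}

Throughout, $\BN=\BZ_{\geq 0}$, $\BK=\BC(v)$, $\BA=\BC[v,v^{-1}]$ and $\hbar=v-v^{-1}$.
We put $[k]=(v^k-v^{-k})/\hbar$, $[k]!=[1]\cdots[k]$ and $[x,y]_u=xy-uyx$.
The symbol $\doteq$ means equality up to a factor in $\pm v^{\BZ}$.

\subsection{Quantum loop algebra}
\

Let $I=\{1,\ldots,n-1\}$ be the set of \emph{colors}, let $\alpha_i$ be the simple roots
of $\ssl_n$, and let $c_{ij}=(\alpha_i,\alpha_j)$. The $\BK$-algebra $U_v(L\ssl_n)$
of~\cite{d} is generated by the coefficients of the series
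\[
  e_i(z)=\sum_{r\in\BZ}e_{i,r}z^{-r},\qquad
  f_i(z)=\sum_{r\in\BZ}f_{i,r}z^{-r},\qquad
  \psi^\pm_i(z)=\sum_{s\geq 0}\psi^\pm_{i,\pm s}z^{\mp s}\qquad (i\in I).
\]
The $\psi$'s commute with each other, $\psi^+_{i,0}\psi^-_{i,0}=1$, and, with
$\delta(z)=\sum_{r\in\BZ}z^r$,
\begin{gather}
  (z-v^{c_{ij}}w)X_i(z)e_j(w)=(v^{c_{ij}}z-w)e_j(w)X_i(z)
  \quad\text{for } X=e,\psi^+,\psi^-,\label{rel e}\\
  (v^{c_{ij}}z-w)X_i(z)f_j(w)=(z-v^{c_{ij}}w)f_j(w)X_i(z)
  \quad\text{for } X=f,\psi^+,\psi^-,\label{rel f}\\
  [e_i(z),f_j(w)]=\hbar^{-1}\delta_{ij}\,\delta(z/w)\bigl(\psi^+_i(z)-\psi^-_i(z)\bigr).
  \label{rel ef}
\end{gather}
Finally, both the $e$'s and the $f$'s satisfy the Serre relations, which for the $e$'s read
\begin{equation}\label{serre}
\begin{gathered}
  {[e_{i,r},e_{j,s}]}=0\quad\text{if } |i-j|>1,\\
  [e_{i,r},[e_{i,r'},e_{j,s}]_{v^{-1}}]_v+[e_{i,r'},[e_{i,r},e_{j,s}]_{v^{-1}}]_v=0
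  \quad\text{if } |i-j|=1.
\end{gathered}
\end{equation}
Let $U^>$ and $U^<$ be the subalgebras generated by the $e_{i,r}$ and by the $f_{i,r}$.
A product of generators $e_{i,r}$ is called a \emph{word}. We grade $U^>$ by
$\deg e_{i,r}=(\alpha_i,r)$ and call the first component the \emph{weight}. The elements
$f_{i,r}$ have weight $-\alpha_i$, and the $\psi$'s have weight $0$.

The relations are preserved by the following two substitutions, which therefore define
automorphisms of $U_v(L\ssl_n)$:
\begin{align*}
  \omega&\colon\ e_{i,r}\mapsto f_{i,-r},\quad f_{i,r}\mapsto e_{i,-r},\quad
  \psi^\pm_i(z)\mapsto\psi^\mp_i(1/z),\\
  \tau&\colon\ e_{i,r}\mapsto e_{i,r+1},\quad f_{i,r}\mapsto f_{i,r-1},\quad
  \psi^\pm_i(z)\mapsto\psi^\pm_i(z).
\end{align*}

\subsection{Lusztig and RTT integral forms}
\

The \emph{Lusztig form} $\sU^>\subset U^>$ is the $\BA$-subalgebra generated by all
$e_{i,r}^{(k)}=e_{i,r}^k/[k]!$. It is clear that $\tau(\sU^>)=\sU^>$.

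For a positive root $\beta=[j;i]:=\alpha_j+\cdots+\alpha_i$ and a tuple of integers
$\unl r=(r_j,\ldots,r_i)$, put
\[
  e_{\beta,\unl r}=[\cdots[[e_{j,r_j},e_{j+1,r_{j+1}}]_v,e_{j+2,r_{j+2}}]_v,\cdots,e_{i,r_i}]_v,
  \qquad \wt e_{\beta,\unl r}=\hbar\,e_{\beta,\unl r}.
\]
If $\unl r$ is indexed by a larger interval, its extra entries are ignored. We write
$\wt e_{\beta,r}$ when $\unl r=(r,0,\ldots,0)$, and $\wt e_{i,r}=\hbar e_{i,r}$.
The \emph{RTT form} $\fU^>\subset U^>$ is the $\BA$-subalgebra generated by the
$\wt e_{\beta,r}$ for all positive roots $\beta$ and all $r\in\BZ$.

The forms $\sU^<,\fU^<\subset U^<$ are defined by the same formulas with $f$ in place
of $e$. Thus $\sU^<=\omega(\sU^>)$ and $\fU^<=\omega(\fU^>)$.

\begin{Lem}\label{moving}
Let $j\leq k<i$, and let $1_k$ be the $k$-th coordinate vector. Then
\begin{align}
  e_{[j;i],\unl r}&=[e_{[j;k],\unl r}\,,\,e_{[k+1;i],\unl r}]_v,\label{split}\\
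  e_{[j;i],\unl r+1_{k+1}}&=v\,e_{[j;i],\unl r+1_k}
   +v\hbar\,e_{[k+1;i],\unl r}\,e_{[j;k],\unl r+1_k}.\label{move}
\end{align}
Consequently, $\fU^>$ contains every $\wt e_{\beta,\unl r}$, and $\tau(\fU^>)=\fU^>$.
\end{Lem}

\begin{proof}
Put $L(x)=[e_{[j;k-1],\unl r},x]_v$ and
$R(x)=[\cdots[x,e_{k+2,r_{k+2}}]_v,\cdots,e_{i,r_i}]_v$, with $L=\mathrm{id}$ if $k=j$
and $R=\mathrm{id}$ if $k+1=i$. Generators whose colors differ by more than $1$ commute.
Hence, for $x$ a generator of color $k$ and $y$ a generator of color $k+1$, we have
$RL(xy)=L(x)R(y)$ and $RL(yx)=R(y)L(x)$. Since
$e_{[j;i],\unl r}=RL([e_{k,r_k},e_{k+1,r_{k+1}}]_v)$, this gives~\eqref{split}.
By~\eqref{rel e},
\[
  [e_{k,r},e_{k+1,s+1}]_v=v\,[e_{k,r+1},e_{k+1,s}]_v+v\hbar\,e_{k+1,s}e_{k,r+1},
\]
and applying $RL$ gives~\eqref{move}.

Multiply~\eqref{move} by $\hbar$. Its last term becomes $v$ times a product of two
elements $\wt e$ attached to shorter roots, which lie in $\fU^>$ by induction. So whether
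$\wt e_{[j;i],\unl r}$ belongs to $\fU^>$ depends only on $r_j+\cdots+r_i$, and it does
belong for $\unl r=(r,0,\ldots,0)$. In particular, $\tau^{\pm1}(\fU^>)\subset\fU^>$.
\end{proof}

\subsection{New Drinfeld pairing}
\

Let $U^\geq$ be generated by $U^>$, the $\psi^-_{i,-s}$ and the $(\psi^-_{i,0})^{-1}$.
Let $U^\leq$ be generated by $U^<$, the $\psi^+_{i,s}$ and the $(\psi^+_{i,0})^{-1}$.
These are topological Hopf algebras~\cite{di}, in which the series $\psi^\pm_i(z)$ are
group-like and
\[
  \Delta e_i(z)=e_i(z)\otimes 1+\psi^-_i(z)\otimes e_i(z),\qquad
  \Delta f_i(z)=1\otimes f_i(z)+f_i(z)\otimes\psi^+_i(z).
\]
The \emph{new Drinfeld pairing} (see~\cite[\S9.3]{gro} and~\cite[\S2.4]{t2}) is the
bilinear map $\varphi\colon U^\geq\times U^\leq\to\BK$ such that pairing with $1$ is the
counit,
\begin{equation}\label{hopf}
  \varphi(x,yy')=\varphi(x_{(1)},y)\varphi(x_{(2)},y'),\qquad
  \varphi(xx',y)=\varphi(x,y_{(2)})\varphi(x',y_{(1)}),
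\end{equation}
and
\[
  \varphi(e_i(z),f_j(w))=\hbar^{-1}\delta_{ij}\,\delta(z/w),\qquad
  \varphi(\psi^-_i(z),\psi^+_j(w))=\frac{v^{c_{ij}}z-w}{z-v^{c_{ij}}w},
\]
while $\varphi(e_i(z),\psi^+_j(w))=\varphi(\psi^-_i(z),f_j(w))=0$. These rules force
$\varphi$ to vanish unless the weights of its arguments add up to zero. We do not assume
that $\varphi$ is non-degenerate.


\section{Shuffle formulas for the pairing}\label{sec shuffle}

\subsection{Shuffle algebra $\CF$}
\

We always expand the following function as a power series:
\[
  \xi_{ij}(t)=\xi_{ji}(t)=\frac{1-v^{c_{ij}}t}{v^{c_{ij}}-t}\ \in\ v^{-c_{ij}}+t\,\BA[[t]].
\]
Note that $\xi_{ij}=1$ if $|i-j|>1$. Consider the rings
$\CL_N=\BK[[z_2/z_1,\ldots,z_N/z_{N-1}]][z_1^{\pm1},\ldots,z_N^{\pm1}]$, with $\CL_0=\BK$.
Let $\CF$ be the space of finitely supported families $F=(F_\bi)$, where
$\bi=(i_1,\ldots,i_N)$ runs over all finite sequences of colors and $F_\bi\in\CL_N$.
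The component $F_\bi$ has weight $\alpha_{i_1}+\cdots+\alpha_{i_N}$. Define
\begin{equation}\label{shuffle}
  (F*G)_\bi=\sum_{S\sqcup T=\{1,\ldots,N\}}F_{\bi_S}(z_S)\,G_{\bi_T}(z_T)
  \prod_{\substack{p\in T,\ q\in S\\ p<q}}\xi_{i_pi_q}(z_q/z_p),
\end{equation}
where $\bi_S,z_S$ are the subsequences indexed by $S$. This product is associative.
Indeed, either bracketing of a triple product is a sum over decompositions into three
ordered blocks, with a factor $\xi_{i_pi_q}(z_q/z_p)$ whenever $p<q$ and $p$ lies in a
later block than $q$. The families with all coefficients in $\BA$ form an
$\BA$-subalgebra $\CF_\BA$.

\begin{Lem}\label{hom}
The formula $\Phi(x)_\bi=\varphi\bigl(x,f_{i_1}(z_1)\cdots f_{i_N}(z_N)\bigr)$ defines an
algebra homomorphism $\Phi\colon U^>\to\CF$. The only nonzero component of
$\Phi(\wt e_{i,r})$ is $\Phi(\wt e_{i,r})_{(i)}=z_1^r$.
\end{Lem}

\begin{proof}
The values on $1$ and on the generators are immediate. Let $f_S$ and $\psi_S$ be the
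products of the $f_{i_p}(z_p)$ and of the $\psi^+_{i_p}(z_p)$ over $p\in S$, in increasing
order. Relation~\eqref{rel f} gives
$\psi^+_i(z)f_j(w)=\xi_{ij}(w/z)f_j(w)\psi^+_i(z)$, and therefore
\[
  \Delta\bigl(f_{i_1}(z_1)\cdots f_{i_N}(z_N)\bigr)=
  \sum_{S\sqcup T}f_T\otimes f_S\psi_T
  \prod_{\substack{p\in T,\ q\in S\\ p<q}}\xi_{i_pi_q}(z_q/z_p).
\]
For $x\in U^>$, all terms of $\Delta(x)-x\otimes1$ have second factor of nonzero weight.
So the first rule in~\eqref{hopf} gives $\varphi(x,f_S\psi_T)=\varphi(x,f_S)$. The second
rule now reads $\Phi(xx')=\Phi(x)*\Phi(x')$. Induction on the length of a word shows at
the same time that all the series involved lie in the rings $\CL_N$.
\end{proof}

\subsection{A symmetric form on $U^>$}
\

For $x,y\in U^>$, put $\langle x,y\rangle=\varphi(x,\omega(y))$. By definition,
\begin{equation}\label{coefficient}
  \langle x,e_{i_1,r_1}\cdots e_{i_N,r_N}\rangle
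  =\text{the coefficient of } z_1^{r_1}\cdots z_N^{r_N}\text{ in }\Phi(x)_\bi .
\end{equation}

\begin{Lem}\label{symmetry}
The form $\langle\cdot,\cdot\rangle$ is symmetric and $\tau$-invariant, and elements of
different degrees are orthogonal.
\end{Lem}

\begin{proof}
Words of different lengths are orthogonal. By Lemma~\ref{hom} and~\eqref{shuffle},
\begin{equation}\label{words}
  \Phi(\wt e_{j_1,s_1}\cdots\wt e_{j_N,s_N})_\bi=
  \sum_\sigma\ \prod_p z_p^{s_{\sigma(p)}}
  \prod_{p<q,\ \sigma(p)>\sigma(q)}\xi_{i_pi_q}(z_q/z_p),
\end{equation}
where $\sigma$ runs over the permutations with $j_{\sigma(p)}=i_p$ for all $p$. Thus
$\hbar^N\langle e_{j_1,s_1}\cdots e_{j_N,s_N},e_{i_1,r_1}\cdots e_{i_N,r_N}\rangle$
is the sum over $\sigma$ of the constant terms of
\[
  \prod_p z_p^{s_{\sigma(p)}-r_p}\prod_{p<q,\ \sigma(p)>\sigma(q)}\xi_{i_pi_q}(z_q/z_p).
\]
This proves the last two claims. The substitution $z_p\mapsto z_{\sigma(p)}^{-1}$ preserves
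the constant term, and it turns this series into the one attached to $\sigma^{-1}$ and to
the two words taken in the other order. This proves the symmetry.
\end{proof}

\subsection{Generators of the integral forms}

\begin{Lem}\label{images}
(a) The only nonzero component of $\Phi(\hbar^ke_{i,r}^{(k)})$ is
\[
  \Phi(\hbar^ke_{i,r}^{(k)})_{(i,\ldots,i)}=
  v^{k(k-1)/2}(z_1\cdots z_k)^r\prod_{p<q}\frac{1-z_q/z_p}{v^2-z_q/z_p}.
\]

\noindent
(b) The component $\Phi(\wt e_{[j;i],\unl r})_\bi$ vanishes unless $\bi$ is a permutation
of $(j,\ldots,i)$. In that case, let $w_k$ be the variable in the position of the color $k$.
Then
\[
  \Phi(\wt e_{[j;i],\unl r})_\bi=\prod_{k=j}^i w_k^{r_k}\prod_{k=j}^{i-1}\kappa_k,
  \qquad
  \kappa_k=
  \begin{cases}
    -v\sum_{m\geq0}(vw_{k+1}/w_k)^m & \text{if $k$ precedes $k+1$ in $\bi$},\\[2pt]
    \sum_{m\geq1}(vw_k/w_{k+1})^m & \text{otherwise}.
  \end{cases}
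\]
In particular, all these elements lie in $\CF_\BA$.
\end{Lem}

\begin{proof}
(a) By~\eqref{words},
\[
  \Phi(\wt e_{i,r}^{\,k})_{(i,\ldots,i)}=
  (z_1\cdots z_k)^r\prod_{p<q}\frac{z_p-z_q}{v^2z_p-z_q}\cdot
  \sum_\sigma\prod_{\sigma(p)<\sigma(q)}\frac{v^2z_p-z_q}{z_p-z_q}.
\]
The last sum is an antisymmetric polynomial divided by the Vandermonde determinant, and
it has degree $0$. So it is a constant (cf.~\cite[Chapter III, \S1]{m}). Letting
$z_q/z_p\to0$ for all $p<q$, we find that this constant is
\begin{equation}\label{factorial}
  \sum_\sigma v^{2\#\{p<q\,:\,\sigma(p)<\sigma(q)\}}=v^{k(k-1)/2}[k]!.
\end{equation}

(b) Use induction on $i$, starting from Lemma~\ref{hom}, together with
$\wt e_{[j;i],\unl r}=\hbar^{-1}[\wt e_{[j;i-1],\unl r},\wt e_{i,r_i}]_v$.
Each of the two products in this $v$-commutator contributes a single term
to~\eqref{shuffle}. The only factor that can differ from $1$ in the product of the $\xi$'s
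is $\xi(t):=\xi_{i-1,i}(t)=(v-t)/(1-vt)$. Hence the series for $[j;i-1]$ is multiplied by
$w_i^{r_i}$ and by
\[
  \frac{1-v\xi(t)}{\hbar}=\frac{-v}{1-vt}\quad\Bigl(t=\frac{w_i}{w_{i-1}}\Bigr)
  \qquad\text{or}\qquad
  \frac{\xi(t)-v}{\hbar}=\frac{vt}{1-vt}\quad\Bigl(t=\frac{w_{i-1}}{w_i}\Bigr),
\]
according to whether $i-1$ precedes $i$ or not. This is $\kappa_{i-1}$.
\end{proof}


\section{Main result}\label{sec main}

We can now prove~\cite[Theorem 4.1]{t2}, for every $n\geq2$.

\begin{Thm}\label{main}
(a) $\sU^>=\{x\in U^>\mid\varphi(x,\fU^<)\subset\BA\}$.

\noindent
(b) $\sU^<=\{y\in U^<\mid\varphi(\fU^>,y)\subset\BA\}$.
\end{Thm}

Since $\omega$ matches the integral forms of the two halves and $\langle\cdot,\cdot\rangle$
is symmetric, each of the two parts is equivalent to
\begin{equation}\label{goal}
  \sU^>=\{x\in U^>\mid\langle\fU^>,x\rangle\subset\BA\}.
\end{equation}

\subsection{Integrality}

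\begin{Prop}\label{integrality}
$\langle\fU^>,\sU^>\rangle\subset\BA$.
\end{Prop}

\begin{proof}
Let $y\in\fU^>$, and let $x$ be a product of divided powers. Then $cx$ is a word, of length
$N$ say, for some product $c$ of factorials $[k]!$. By Lemma~\ref{images}(b) we have
$\Phi(y)\in\CF_\BA$, so $c\langle y,x\rangle\in\BA$ by~\eqref{coefficient}.
By Lemma~\ref{images}(a) we have $\Phi(\hbar^Nx)\in\CF_\BA$. As $y$ is an $\BA$-linear
combination of words, this gives $\hbar^N\langle x,y\rangle\in\BA$. But
$\langle x,y\rangle=\langle y,x\rangle$, and $c$ is coprime to $\hbar$ because it does not
vanish at $v=\pm1$. Hence $\langle y,x\rangle\in\BA$.
\end{proof}

\subsection{Triangularity}
\

A \emph{letter} is a pair $a=(i,r)\in I\times\BN$, and we write $e_a=e_{i,r}$. Letters are
ordered lexicographically, so that colors are compared first. A \emph{string} is a nonempty
sequence of letters of the form
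\[
  \ell=(j,r)(j+1,0)\cdots(i,0).
\]
We put $\wt e_\ell=\wt e_{[j;i],r}$. Erasing the first letter of $\ell$ leaves a sequence
$\ell'$, which is a string or is empty. In the second case we put $\wt e_{\ell'}=1$.

For a finite multiset $h$ of strings, let $\wt e_h\in\fU^>$ be the product of the
$\wt e_\ell$, $\ell\in h$, in any chosen order. If $h\neq\emptyset$, let $a(h)$ be the largest
of the first letters of its strings, and let $k(h)$ be the number of strings which begin with
$a(h)$. Erase the first letter of these $k(h)$ strings, discard those which become empty, and
call the resulting multiset $h'$. Define $\se_h\in\sU^>$ by
\[
  \se_\emptyset=1,\qquad \se_h=e_{a(h)}^{(k(h))}\,\se_{h'}.
\]
For instance, $h=\{(1,5)(2,0)(3,0),\ (1,5)(2,0),\ (2,1)\}$ gives
$\se_h=e_{2,1}\,e_{1,5}^{(2)}\,e_{2,0}^{(2)}\,e_{3,0}$.

\begin{Lem}\label{peeling}
Let $h\neq\emptyset$, $a=a(h)$, $k=k(h)$, and order the factors of $\wt e_{h'}$ as in
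$\wt e_h$. For all $x\in U^>$, we have
\[
  \langle\wt e_h,e_a^{(k)}x\rangle\doteq\langle\wt e_{h'},x\rangle,
\]
and $\langle\wt e_h,e_b^{(m)}x\rangle=0$ whenever $m\geq1$ and $(b,m)>(a,k)$
lexicographically.
\end{Lem}

\begin{proof}
For a letter $b=(i,s)$, define an operator $\partial_b$ on $\CF$ by letting
$(\partial_bF)_\bi(z_1,\ldots,z_N)$ be the coefficient of $z_0^s$ in
$F_{(i,\bi)}(z_0,z_1,\ldots,z_N)$. By~\eqref{coefficient}, it is enough to prove that
\begin{equation}\label{derivatives}
  \partial_b\Phi(\wt e_h)=0\ \text{ for } b>a,\qquad
  \partial_a^k\Phi(\wt e_h)\doteq[k]!\,\Phi(\wt e_{h'}),\qquad
  \partial_a^{k+1}\Phi(\wt e_h)=0.
\end{equation}

\smallskip\noindent
\emph{Step 1: one string.} If $\ell$ begins with $(j,r)$, then
\begin{equation}\label{one string}
  \partial_b\Phi(\wt e_\ell)=0\ \text{ for } b>(j,r),\qquad
  \partial_{(j,r)}\Phi(\wt e_\ell)\doteq\Phi(\wt e_{\ell'}).
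\end{equation}
This is read off from Lemma~\ref{images}(b). If $\bi$ begins with a color $l>j$, then only
negative powers of $w_l$ occur, because of the factor $\kappa_{l-1}$. If $\bi$ begins with $j$,
then the highest power of $w_j$ is $w_j^r$. Its coefficient is the corresponding component of
$-v\,\Phi(\wt e_{\ell'})$, or is $1$ when $\ell'$ is empty.

\smallskip\noindent
\emph{Step 2: a Leibniz rule.} For $b=(i,s)$, let $\CF^b$ consist of the $G\in\CF$ with
$\partial_{(i,s')}G=0$ for all $s'>s$. If $F$ has weight $\gamma$ and $G\in\CF^b$, then
\begin{equation}\label{leibniz}
  \partial_b(F*G)=\partial_bF*G+v^{-(\alpha_i,\gamma)}F*\partial_bG.
\end{equation}
To see this, write~\eqref{shuffle} for the component $(i,\bi)$, with positions $0,\ldots,N$.
In the terms with $0\in S$, no factor $\xi$ involves $z_0$, and we get the first summand.
In the terms with $0\in T$, the factors $\xi$ involving $z_0$ multiply to
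$v^{-(\alpha_i,\gamma)}+O(z_0^{-1})$, while $G$ contributes no power of $z_0$ above $z_0^s$.
This gives the second summand. Applying~\eqref{leibniz} to the letters $(i,s')$ with $s'>s$
shows that $\CF^b$ is a subalgebra. So $\partial_b$ acts on any product of elements of $\CF^b$
as a skew derivation.

\smallskip\noindent
\emph{Step 3: the product.} By~\eqref{one string}, all the factors $\Phi(\wt e_\ell)$ of
$\Phi(\wt e_h)$ lie in $\CF^b$ for $b\geq a$, and they are killed by $\partial_b$ for $b>a$.
This proves the first claim of~\eqref{derivatives}.

Let $a=(j,r)$, and mark the $k$ factors whose strings begin with $a$. The operator
$\partial_a$ kills the unmarked factors. It sends a marked factor to $\Phi(\wt e_{\ell'})$, up
to $\pm v^\BZ$. The latter element does not involve the color $j$, so it lies in $\CF^a$ and is
killed by $\partial_a$. Hence $\partial_a^{k+1}\Phi(\wt e_h)=0$, and
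$\partial_a^k\Phi(\wt e_h)$ is a sum of $k!$ multiples of $\Phi(\wt e_{h'})$, one for each
order in which the marked factors can be differentiated. Differentiating a factor lowers its
weight by $\alpha_j$. By~\eqref{leibniz}, the coefficient of a term is therefore a common
element of $\pm v^\BZ$, multiplied by $v^2$ for each pair of marked factors in which the left
one is differentiated first. Summing by~\eqref{factorial} proves the middle claim.
\end{proof}

Let $H_d$ be the finite set of multisets $h$ whose letters have total degree $d$. For
$h\in H_d$, both $\wt e_h$ and $\se_h$ have degree $d$.

\begin{Prop}\label{triangularity}
There is a total order on $H_d$ such that $\langle\wt e_h,\se_h\rangle\doteq1$ and
$\langle\wt e_h,\se_g\rangle=0$ for $g>h$.
\end{Prop}

\begin{proof}
The triple $(a(h),k(h),h')$ determines $h$. Indeed, if $a(h)$ has color $j$, then no string
of $h$ begins with the color $j+1$. To recover $h$, we therefore put $a(h)$ in front of each
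string of $h'$ which begins with the color $j+1$, and then add one-letter strings $a(h)$ until
$k(h)$ strings begin with this letter. It follows that $h$ is determined by the sequence
\[
  (a(h),k(h)),\ (a(h'),k(h')),\ (a(h''),k(h'')),\ \ldots
\]
Order $H_d$ by comparing these sequences lexicographically. None of them is a proper initial
part of another, because the sum of the $k$'s is determined by $d$. Both claims now follow by
applying Lemma~\ref{peeling} to the successive factors of $\se_g$, stopping at the first place
where the sequences of $g$ and $h$ differ, if there is one.
\end{proof}

\subsection{A dimension bound}
\

Let $P=\bigoplus_dP_d$ be the $\BK$-subalgebra of $U^>$ generated by the $e_{i,r}$ with
$r\geq0$. It contains all the elements $\wt e_h$ and $\se_h$.

\begin{Prop}\label{dimension}
$\dim_\BK P_d\leq|H_d|$.
\end{Prop}

\begin{proof}
Let $P_\BA$ be the $\BA$-subalgebra with the same generators, and let
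$\bar P=P_\BA/(v-1)P_\BA$. Each graded piece of $P_\BA$ is finitely generated and torsion-free,
hence free over $\BA$. So $\dim_\BK P_d=\dim_\BC\bar P_d$.

Let $x_{i,r},x_{\beta,\unl r}\in\bar P$ be the images of $e_{i,r},e_{\beta,\unl r}$, where all
modes are nonnegative. By~\eqref{rel e}, the commutator $[x_{i,r},x_{j,s}]$ depends only on
$i$, $j$ and $r+s$. For $i=j$ it is also antisymmetric in $r,s$, so it vanishes. The two
summands of the cubic relation in~\eqref{serre} then become equal, and we obtain
\begin{equation}\label{classical}
  [x_{i,r},x_{j,s}]=0\ \text{ if } |i-j|\neq1,\qquad
  [x_{i,r},[x_{i,r'},x_{j,s}]]=0\ \text{ if } |i-j|=1.
\end{equation}
By~\eqref{move}, $x_{\beta,\unl r}$ depends only on $\beta$ and on the sum $r$ of the entries
of $\unl r$. Denote it by $x_{\beta,r}$, and let $\mathfrak l$ be the span of all these elements.

We claim that $[x_{k,s},x_{[j;i],r}]\in\mathfrak l$. If $k=j-1$ or $k=i+1$, this follows
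from~\eqref{split}. If $k<j-1$ or $k>i+1$, the commutator is zero. It remains to treat
$j\leq k\leq i$, where we show that it is again zero. Colors outside $\{k-1,k,k+1\}$ commute
with $x_{k,s}$, so by~\eqref{split} we may assume that $k-1\leq j\leq i\leq k+1$. The cases
$i-j\leq1$ are covered by~\eqref{classical}. In the last case, the root vector has the form
\[
  W=[[X,Y],Z]=[X,[Y,Z]],\qquad X=x_{k-1,p},\quad Y=x_{k,0},\quad Z=x_{k+1,q}.
\]
By~\eqref{classical}, the first expression gives $[Y,W]=[[X,Y],[Y,Z]]$, and the second gives
$[Y,W]=-[[X,Y],[Y,Z]]$. So $[[X,Y],[Y,Z]]=0$ for all $p,q\geq0$. Therefore
\[
  [x_{k,s},W]=[[X,Y],[x_{k,s},Z]]=[[X,Y],[Y,x_{k+1,q+s}]]=0,
\]
which proves the claim.

Thus $\mathfrak l$ is the Lie subalgebra generated by the $x_{i,r}$, and $\bar P$ is a quotient
of its enveloping algebra. So $\bar P$ is spanned by ordered monomials in the $x_{\beta,r}$.
The pairs $(\beta,r)$ correspond to strings, and hence the monomials of degree $d$ are indexed
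by $H_d$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\

By Propositions~\ref{integrality} and~\ref{triangularity}, the matrix
$M_d=\bigl(\langle\wt e_h,\se_g\rangle\bigr)_{h,g\in H_d}$ has entries in $\BA$ and is
triangular with units on the diagonal. So it is invertible over $\BA$. In particular, the
elements $\se_g$, $g\in H_d$, are linearly independent. By Proposition~\ref{dimension}, they form
a $\BK$-basis of $P_d$.

The inclusion ``$\subset$'' in~\eqref{goal} is Proposition~\ref{integrality}. Conversely, let
$x\in U^>$ satisfy $\langle\fU^>,x\rangle\subset\BA$. The automorphism $\tau$ preserves $\sU^>$,
$\fU^>$ and the form, by Lemmas~\ref{moving} and~\ref{symmetry}. Replacing $x$ by $\tau^m(x)$
with $m$ large, we may thus assume that $x\in P$. Write $x=\sum_gc_g\se_g$ with $c_g\in\BK$.
Different degrees are orthogonal, so for every $d$ and every $h\in H_d$ we have
\[
  \sum_{g\in H_d}\langle\wt e_h,\se_g\rangle\,c_g=\langle\wt e_h,x\rangle\in\BA.
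\]
Since $M_d$ is invertible over $\BA$, all the $c_g$ lie in $\BA$. Hence $x\in\sU^>$. This
proves~\eqref{goal}, and with it both parts of Theorem~\ref{main}.\qed

\begin{Rem}
The invertibility of $M_d$ also shows that the $\wt e_h$, $h\in H_d$, form a $\BK$-basis of
$P_d$. Exchanging the roles of the two bases in the last paragraph gives the opposite dualities
\[
  \fU^>=\{x\in U^>\mid\varphi(x,\sU^<)\subset\BA\},\qquad
  \fU^<=\{y\in U^<\mid\varphi(\sU^>,y)\subset\BA\},
\]
which are obtained in~\cite{t2} with the help of~\cite{n}. The non-degeneracy of $\varphi$ on
$U^>\times U^<$ follows as well.
\end{Rem}

\begin{Rem}
Theorem~\ref{main} remains true if $\BA$ is replaced by $\BZ[v,v^{-1}]$, both in its statement
and in the definitions of the forms. Indeed, the formulas of Lemmas~\ref{moving}
and~\ref{images} are defined over this factorial ring, $\hbar$ and $[k]!$ have no common factor
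in it, and the diagonal entries of $M_d$ lie in $\pm v^\BZ$. Proposition~\ref{dimension} is a
statement over $\BK$ and is unaffected.
\end{Rem}


\end{document}
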